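\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\XBB}{X^{\mathrm{BB}}}
\newcommand{\XS}{\overline{X}_{\Sigma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
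\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{On the converse of Tai's criterion for toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tai proved in 1975 that a toroidal compactification of a locally symmetric variety is projective if its fan carries a polarization function. We determine when the converse holds.

For a $\QQ$-simple group, it holds at every level unless the group comes from a rational quadratic form of signature $(2,n)$ with $n\geq 3$. For those groups it fails at every sufficiently deep level, even for smooth compactifications, and we give the necessary and sufficient criterion that replaces it. In particular, the converse holds for the Siegel modular variety $\mathcal A_g(N)$ if and only if $g\neq 2$ or $N\leq 2$, and it fails for the moduli space of polarized K3 surfaces of every degree.

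The main tool is a piecewise linear section of the central extension of the arithmetic group defined by a line bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected adjoint $\QQ$-simple group whose symmetric space $D$ is Hermitian, and let $\Gamma\subset G(\QQ)\cap G(\RR)^+$ be an arithmetic subgroup. The \emph{locally symmetric variety} $X:=\Gamma\backslash D$ is open in a normal projective variety $\XBB$, its \emph{Baily--Borel compactification} \cite{BB}. We always assume that $X$ is not compact.

Each cusp $F$ of $D$ comes with a convex cone $C_F^+$. An \textbf{admissible fan} $\Sigma$ is a $\Gamma$-invariant decomposition of these cones into rational polyhedral cones, finite modulo $\Gamma$. It defines a \textbf{toroidal compactification} $\XS\to\XBB$, which is a normal proper algebraic space \cite{AMRT}. A \textbf{polarization function} for $\Sigma$ is a positive $\Gamma$-invariant integral piecewise linear function which is strictly concave with respect to $\Sigma$ (see Definition \ref{D:pol}). \emph{Tai's criterion} \cite[Ch.~IV, \S 2]{AMRT} states that $\XS$ is projective if $\Sigma$ has a polarization function. For neat $\Gamma$, it is then the normalized blow-up of $\XBB$ along an ideal supported on the boundary.

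\subsection*{History and applications}

Tai's theorem generalizes Igusa's blow-up of the Satake compactification \cite{Igusa}. It was extended to integral models by Chai, Faltings--Chai and Lan (see \cite{Chai}, \cite{FC}, \cite{Lan}) and to mixed Shimura varieties by Pink \cite{Pink}. Recently, Liu--Shen \cite{LS} used concave functions on monodromy cones to construct projective completions of arbitrary period maps. The criterion is the standard way to prove projectivity: for example, Alexeev applied it to the second Voronoi compactification \cite[\S 5.12]{Alexeev}. Fans with a polarization function are commonly just called \emph{projective}.

There are also constructions which give projectivity without exhibiting such a function. This is the case for Looijenga's semitoric compactifications attached to arrangements \cite{Loo}, and for the stable pair compactifications of moduli of K3 surfaces of Alexeev--Engel \cite{AE}.

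\subsection*{The converse problem}

For a complete toric variety, a strictly concave support function exists if and only if the variety is projective \cite[Ch.~I]{KKMS}. The same toric argument gives local obstructions to the projectivity of toroidal spaces, as in the example of \cite[\S 4.3]{LS}. However, it only produces a function on each cone $C_F^+$ up to a linear form. It does not show that these functions can be chosen $\Gamma$-invariant, positive, and compatible at different cusps. To our knowledge, it has not been decided whether Tai's condition is necessary, even for the moduli space $\mathcal A_g$ of principally polarized abelian varieties.

\subsection*{Our results}

We say that $G$ is of \textbf{orthogonal type} if it is the adjoint group of $\SO(V)$, for a quadratic space $V$ over $\QQ$ of signature $(2,n)$ with $n\geq 3$. These groups are the only exceptions to the converse.

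\begin{theoremalpha}[see Theorem \ref{T:main}]\label{T:A}
Assume that $G$ is not of orthogonal type. Then, for every $\Gamma$ and every admissible fan $\Sigma$, the compactification $\XS$ is projective if and only if $\Sigma$ has a polarization function.
\end{theoremalpha}

In general, a line bundle $L$ on $X$ defines at each cusp $F$ a class $c_F(L)$ in a first group cohomology. It also defines the notion of an \emph{$L$-polarization}: a strictly concave piecewise linear function which is invariant only up to linear forms, in a way prescribed by $L$ (see Definition \ref{D:Lpol}).

\begin{theoremalpha}[see Theorems \ref{T:main} and \ref{T:orth}]\label{T:B}
Assume that $G$ is of orthogonal type.
\begin{enumerate}
\item $\XS$ is projective if and only if $\Sigma$ has an $L$-polarization for some $L\in \Pic(X)$.
\item The following conditions are equivalent:
\begin{enumerate}[(a)]
\item every admissible fan $\Sigma$ with $\XS$ projective has a polarization function;
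\item $c_F(L)=0$ for every $L\in\Pic(X)$ and every zero-dimensional cusp $F$;
\item for one (equivalently, every) simplicial $\Sigma$ with $\XS$ projective, the boundary divisors span $N^1(\XS/\XBB)_{\QQ}$.
\end{enumerate}
\item If these conditions fail and $\Gamma$ is neat, then $X$ has a \emph{smooth} projective toroidal compactification whose fan has no polarization function.
\end{enumerate}
\end{theoremalpha}

The conditions in (2) fail in the basic examples.

\begin{theoremalpha}[see Corollary \ref{C:examples}]\label{T:C}
\noindent
\begin{enumerate}
\item If $G$ is of orthogonal type, then $\Gamma$ has a neat subgroup of finite index such that the converse of Tai's criterion fails for all its subgroups of finite index.
\item The converse fails for the moduli space $\mathcal F_{2d}$ of polarized K3 surfaces of degree $2d$, for every $d\geq 1$.
\item The converse holds for the Siegel modular variety $\mathcal A_g(N)$ with full level $N$ structure if and only if $g\neq 2$ or $N\leq 2$.
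\end{enumerate}
\end{theoremalpha}

For instance, $\mathcal A_2(3)$ has a smooth projective toroidal compactification which is not the normalized blow-up of the Satake compactification along any ideal supported on the boundary (see Remark \ref{R:blowup}).

\subsection*{Sketch of the proofs}

An ample line bundle on $\XS$ restricts to a line bundle $L$ on $X$, which defines a central extension $\wt\Gamma$ of $\Gamma$ by $\ZZ$. A lattice point of $C_F^+$ is a loop in $X$ bounding a disc in $\XS$, so it has a preferred lift to $\wt\Gamma$. These lifts form an $L$-polarization $s$. If the classes $c_F(L)$ vanish, we construct a second equivariant system of lifts $t$, linear on each $C_F^+$, and we show that $s-t$ is a polarization function. Outside orthogonal type, the vanishing follows from commutators in the unipotent radical, from units of a totally real field, or from a theorem of Margulis, according to the cusp.

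If $c_F(L)\neq 0$, we build an $L$-polarized fan on which the only invariant piecewise linear function is zero. We then take a degenerating sequence of smooth $L$-polarized refinements of it. If they all had polarization functions, a limit of these functions would contradict this property. Finally, we show that $c_F(L)\neq 0$ for suitable Heegner divisors without self-crossings.

Several ingredients have antecedents. Recovering a classical numerical datum from the restriction of an ample bundle to the open part is the technique by which Viviani \cite{Viv} characterizes the projective compactified universal Jacobians. For Heegner divisors, $c_F(L)$ is a numerical version of the obstructions to being $\QQ$-Cartier on $\XBB$ found by Bruinier--Freitag \cite{BF} and Looijenga \cite{Loo}; see \cite{HLMY} and \cite{LY} for the resulting computations of $\Pic(\XBB)$. It is a bending class in the sense of Johnson--Millson \cite{JM}, and convex domains invariant under affine deformations of hyperbolic lattices go back to Mess \cite{Mess}. Proposition \ref{P:rigid} is a dual and equivariant form of the classical indecomposability of polytopes with triangular faces (see \cite{Shephard}).

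\subsection*{Open Questions}

We work over $\CC$, and our methods leave the following questions open.
\begin{itemize}
\item Does Theorem \ref{T:A} hold for the fibers in positive characteristic of the integral models of \cite{FC} and \cite{Lan}?
\item Are the conditions of Theorem \ref{T:B}(2) equivalent to the $\QQ$-factoriality of $\XBB$?
\end{itemize}

\subsection*{Outline of the paper}

Section \ref{Sec:tor} collects the background and proves a positivity lemma for invariant concave functions. Section \ref{Sec:lb} introduces $L$-polarizations and the classes $c_F(L)$, and proves their vanishing outside orthogonal type. The two projectivity criteria are proved in Section \ref{Sec:proj}. The counterexamples are constructed in Section \ref{Sec:orth}.

\section{Toroidal compactifications}\label{Sec:tor}

In this section we fix the notation and prove three lemmas. Facts stated without proof can be found in \cite[Ch.~II--III]{AMRT} and \cite{BB}.

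\subsection{Cusps and their cones}\label{Sub:cusps}

A \emph{cusp} is a proper rational boundary component $F$ of $D$. Cusps correspond bijectively to maximal proper parabolic $\QQ$-subgroups $P_F\subset G$. Let $W_F$ be the unipotent radical of $P_F$ and $U_F$ the center of $W_F$. We denote by $\fu_F\subset \fw_F$ their Lie algebras over $\QQ$, and we set
$$
\fv_F:=\fw_F/\fu_F,\qquad N_F:=\{v\in\fu_F : \exp v\in\Gamma\},\qquad \Gamma_F:=\Gamma\cap P_F .
$$
Let $\Lambda_F$ be the image of $\Gamma_F$ in $\GL(\fu_F)$. We write $\gamma v$ for the adjoint action. The group $\Lambda_F$ preserves the lattice $N_F$ and an open self-adjoint homogeneous cone $C_F\subset \fu_{F,\RR}$, on which it acts with finite stabilizers. The cones $C_F$ are pairwise disjoint in $\Lie G(\RR)$.

We write $F\leq F'$ if $F$ lies in the closure of $F'$. In that case $\fu_{F'}\subset\fu_F$ and $\ov{C_{F'}}=\ov{C_F}\cap \fu_{F',\RR}$. Thus the \emph{minimal} cusps have the largest cones. The set
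$$
C_F^+:=\{0\}\cup\bigcup_{F\leq F'}C_{F'}
$$
is the convex hull of the rational points of $\ov{C_F}$. It is covered by the $\Lambda_F$-translates of one rational polyhedral cone. We put $\mathcal C:=\bigcup_F C_F^+$.

The $\QQ$-roots of $G$ are $\pm\varepsilon_a\pm\varepsilon_b$, $\pm2\varepsilon_a$ and possibly $\pm\varepsilon_a$, for distinct $a,b\in\{1,\dots,r\}$. Let $P_k$ be the parabolic subgroup on whose roots the sum of the first $k$ coordinates is $\geq 0$. Then $\fw_k$ (resp.\ $\fu_k$) is the sum of the root spaces on which this sum is $\geq 1$ (resp.\ $=2$). The parabolic subgroups of any chain of cusps are simultaneously conjugate to some of the $P_k$, with larger $k$ for smaller cusps. We will use the following facts.

\begin{enumerate}[(F1)]
\item We have $[\fw_F,\fw_F]\subset\fu_F$, and $\fu_F$ is an irreducible $P_F$-module over $\QQ$. Indeed, in each simple factor of $\Lie G_{\ov\QQ}$ the center of the nilradical is irreducible, and the Galois group permutes the factors transitively.
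\item Let $F<F'$. Then $P_F\cap P_{F'}$ is parabolic, so it contains $W_F$ and $W_{F'}$. It has the same image in $\GL(\fu_{F'})$ as $P_{F'}$, so the image of $\Gamma_F\cap\Gamma_{F'}$ has finite index in $\Lambda_{F'}$. Moreover $\fu_F\cap\fw_{F'}\supsetneq\fu_{F'}$. These statements are read off from the roots.
\item The image of $P_F(\RR)^+$ in $\GL(\fu_{F,\RR})$ is the identity component $\Aut(C_F)^+$. If $G$ is absolutely simple, then $C_F$ is an irreducible cone. If in addition $W_F=U_F$, then $D$ is the tube domain over $C_F$.
\end{enumerate}

\begin{lemma}\label{L:inv}
Let $F$ be a cusp.
\begin{enumerate}[(i)]
\item Every algebraic representation of $P_F/W_F$ over $\QQ$ is a semisimple $\Gamma_F$-module.
\item If $\dim\fu_F\geq 2$, then $\ov{C_F}$ is not a rational polyhedral cone, and no subgroup of finite index of $\Lambda_F$ fixes a nonzero linear form on $\fu_{F,\RR}$.
\end{enumerate}
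\end{lemma}
\begin{proof}
The image of $\Gamma_F$ in $M:=P_F/W_F$ is arithmetic, hence commensurated by the Zariski dense subgroup $M(\QQ)$. Therefore the identity component $M_0$ of its Zariski closure is normal in $M$, hence reductive. This proves (i).

If $\ov{C_F}$ were rational polyhedral, the connected group $P_F(\RR)^+$ would preserve each of its extremal rays, contradicting (F1). By (F1) again, the $M_0$-invariants of $\fu_F^*$ are zero or all of $\fu_F^*$. In the second case $\Lambda_F$ is finite, so that $\ov{C_F}$ is rational polyhedral. This proves (ii).
\end{proof}

\subsection{Admissible fans and charts}\label{Sub:charts}

An \emph{admissible fan} is a $\Gamma$-stable set $\Sigma=\bigcup_F\Sigma_F$ of rational polyhedral cones with finitely many orbits, such that the set $\Sigma_F$ of cones contained in $C_F^+$ is a fan with support $C_F^+$. The full-dimensional cones of $\Sigma_F$ are called \emph{chambers}, and a common facet of two chambers is a \emph{wall}. The fan $\Sigma_F$ is locally finite on $C_F$, each of its cones is a face of a chamber, and chambers have finite stabilizers in $\Lambda_F$. A cone is \emph{smooth} if it is generated by part of a basis of $N_F$.

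Let $D_F:=U_F(\CC)\cdot D$, inside the compact dual of $D$. Then $N_F\backslash D_F$ is a principal bundle over $S_F:=U_F(\CC)\backslash D_F$ for the torus $T_F:=N_F\otimes\CC^*$. The fibers of $D\to S_F$ are tube domains over translates of $C_F$. Form the associated bundle whose fiber is the torus embedding defined by $\Sigma_F$, and let $Y_F$ be the interior of the closure of $N_F\backslash D$ in it.

The space $Y_F$ is stable under $\exp(\zeta v)$ for $v\in \ov{C_F}$ and $\operatorname{Im}\zeta\geq 0$. It contains $\lim_{t\to+\infty}\exp(itv)z$ for all $z\in D$ and $v\in N_F\cap C_F^+$. In particular, if $\rho\in\Sigma_F$ meets $C_F$, then each fiber of $Y_F\to S_F$ contains the closure $Z_\rho$ of the torus orbit of $\rho$, which is a complete toric variety. For a wall $\tau$ we have $Z_\tau\cong\PP^1$.

The map $N_F\backslash D\to X$ extends to a holomorphic map with discrete fibers
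$$
\pi_F:Y_F\longrightarrow\XS ,
$$
and the images of these maps cover $\XS$. Locally, $\XS$ is a finite quotient of a toric variety. Hence it has rational singularities, and it is $\QQ$-factorial if $\Sigma$ is simplicial. It is smooth if $\Gamma$ is neat and all the cones are smooth. It is stratified by the $\Gamma$-orbits of cones, and its boundary prime divisors correspond to the orbits of rays.

\subsection{Polarization functions}\label{Sub:pol}

Let $f$ be a function on $C_F^+$ which is linear on each cone of $\Sigma_F$, and let $f_\sigma$ be the linear form that agrees with $f$ on the chamber $\sigma$. For a wall $\tau=\sigma\cap\sigma'$, let $n_\tau$ be the primitive integral linear form which vanishes on $\tau$ and is nonnegative on $\sigma'$. The \emph{bending} of $f$ along $\tau$ is the number $b_\tau(f)$ defined by
\begin{equation}\label{E:bend}
f_\sigma-f_{\sigma'}=b_\tau(f)\,n_\tau .
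\end{equation}
Since $C_F$ is convex, $f$ is concave if and only if all the bendings are $\geq 0$, and then $f\leq f_\sigma$ on $C_F^+$ for all $\sigma$. We call $f$ \emph{strictly concave} if all the bendings are $>0$. In that case $f=f_\sigma$ exactly on $\sigma$.

\begin{definition}\label{D:pol}
A \textbf{polarization function} for $\Sigma$ is a $\Gamma$-invariant function $\varphi:\mathcal C\to\RR$ which is linear on each cone of $\Sigma$, integral on lattice points, positive outside the origin, and strictly concave on each $C_F^+$.
\end{definition}

Since $\Sigma$ has finitely many orbits, a function with rational slopes and the other properties has a multiple that is a polarization function. Fans with a polarization function exist \cite[Ch.~IV, \S 2]{AMRT}. The next lemma shows that positivity is automatic when $\dim\fu_F\geq 2$.

\begin{lemma}\label{L:pos}
Assume that $\dim \fu_F\geq 2$. Let $f$ be a concave $\Lambda_F$-invariant function on $C_F^+$ which is linear on each cone of $\Sigma_F$. Then $f\geq 0$. If $f$ is strictly concave, then $f>0$ outside the origin.
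\end{lemma}
\begin{proof}
We first prove both assertions on a cone $C_{F'}=\RR_{>0}v$ of dimension one, with $F<F'$. By (F2), some $g=\exp x\in\Gamma\cap W_{F'}\subset\Gamma_F$ acts nontrivially on $\fu_F$. Being unipotent, it has infinite order in $\Lambda_F$. Take a chamber $\sigma\ni v$ and an interior point $w$ of $\sigma$. Then $g^{\pm1}w\notin\sigma$.

Since $w\in\Lie P_{F'}(\RR)$, we have $[x,[x,w]]=av$ for some $a\in\RR$, and
$$
g^kw=w+k[x,w]+\tfrac{k^2}{2}av\in C_F\quad\text{for all }k\in\ZZ .
$$
As $gw\neq w$ and $\ov{C_F}$ contains no line, $a>0$. Now
$$
2f(w)+af(v)=f_\sigma(gw)+f_\sigma(g^{-1}w)\geq f(gw)+f(g^{-1}w)=2f(w),
$$
and the inequality is strict if $f$ is strictly concave. This proves the assertions at $v$.

For the general case, let $\psi$ be the infimum of the integral linear forms that are positive on $\ov{C_F}\setminus\{0\}$. It is concave, homogeneous, $\Lambda_F$-invariant, and $\geq 1$ at nonzero lattice points. There are finitely many orbits of rays in $\Sigma_F$, so there is a least $t\geq 0$ such that $h:=f+t\psi$ is nonnegative on all of them. By concavity, $h\geq 0$ on $C_F^+$.

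Suppose that $t>0$. Then $h$ vanishes on a ray contained in some $C_{F'}$, and $\dim\fu_{F'}\geq 2$ by the first part. A nonnegative concave function with an interior zero vanishes identically, so $t\psi=-f$ on $C_{F'}$. Hence $\psi$ is linear and nonzero on $C_{F'}$, which contradicts (F2) and Lemma \ref{L:inv}(ii). Thus $f\geq 0$.

Finally, suppose that $f$ is strictly concave and that $f(v)=0$ for some $v\in C_{F'}$. Again $\dim\fu_{F'}\geq 2$. For a chamber $\sigma\ni v$ we have $f_\sigma\geq f\geq 0$ and $f_\sigma(v)=0$, so $f_\sigma=f=0$ on $C_{F'}$. Hence $\ov{C_{F'}}=\sigma\cap\fu_{F',\RR}$, which contradicts Lemma \ref{L:inv}(ii).
\end{proof}

\subsection{Projective refinements}\label{Sub:ref}

An admissible refinement $\Sigma'$ of $\Sigma$ is a \emph{projective refinement} if there is a $\Gamma$-invariant function $h$ on $\mathcal C$, linear with rational slopes on the cones of $\Sigma'$, whose restriction to each cone of $\Sigma$ is strictly concave with respect to $\Sigma'$. A composition of projective refinements is projective. Examples are the barycentric subdivision, where the barycenter of a cone is the sum of its primitive generators, and the star subdivision at an orbit $\Gamma v$ having at most one point in each cone.

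If $\varphi$ is a polarization function for $\Sigma$, then a multiple of $\varphi+\epsilon h$ is one for $\Sigma'$, for small rational $\epsilon>0$. In particular, there are simplicial fans with a polarization function.

\begin{lemma}\label{L:res}
If $\Gamma$ is neat, then every admissible fan $\Sigma$ has a smooth projective refinement which contains all the smooth cones of $\Sigma$.
\end{lemma}
\begin{proof}
First take the star subdivisions at the barycenters of the non-smooth cones of $\Sigma$, in order of decreasing dimension. The result is a simplicial projective refinement $\Sigma'$ containing the smooth cones of $\Sigma$.

Suppose that $v$ lies in no smooth cone of $\Sigma$, and that $v$ and $\gamma v$ lie in one cone of $\Sigma'$. Then the smallest cones of $\Sigma$ containing $v$ and $\gamma v$ are nested. They have the same dimension, so they coincide. Since $\Gamma$ is neat, $\gamma$ fixes this cone pointwise, and so $\gamma v=v$.

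We can therefore run the usual resolution algorithm \cite[Ch.~I, \S 2]{KKMS} one orbit at a time. It takes a cone of maximal multiplicity and performs the star subdivision at a primitive lattice point of its half-open fundamental parallelepiped. Such a point lies in no smooth cone, so smooth cones are never subdivided. The process ends because there are finitely many orbits.
\end{proof}

\section{On the line bundles of a toroidal compactification}\label{Sec:lb}

In this section we attach a piecewise linear object to a line bundle on $\XS$, and we determine when it can be turned into an invariant function. Line bundles on $X$ are always algebraic.

\subsection{The section attached to a line bundle}\label{Sub:section}

Let $L\in\Pic(X)$, and let $\mathcal L^\times$ be the complement of the zero section in the pull-back of $L$ to $D$. Since $D$ is contractible, $\pi_1(\mathcal L^\times)=\ZZ$, generated by a counterclockwise loop in a fiber. The lifts of the elements of $\Gamma$ to the universal cover of $\mathcal L^\times$ form a central extension
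$$
0\to\ZZ\to\wt\Gamma=\wt\Gamma(L)\to\Gamma\to 1 .
$$
Let $\wt N_F\subset\wt\Gamma$ be the preimage of $\exp(N_F)$.

Assume that $L$ extends to a line bundle $\ov L$ on $\XS$, and let $v\in N_F\cap C_F^+$. Denote by $\HH$ the upper half-plane and by $\Delta$ the unit disc. The map $D\times\HH\to X$ induced by $(z,\zeta)\mapsto\exp(\zeta v)z$ depends on $\zeta$ only through $e^{2\pi i\zeta}$. By Subsection \ref{Sub:charts}, it extends to a holomorphic map
$$
d_v:D\times\Delta\longrightarrow\XS .
$$
Choose a nowhere vanishing continuous section of $d_v^*\ov L$. It defines a map $D\times\HH\to\mathcal L^\times$, which we lift to a map $\wt\theta$ to the universal cover. There is a unique lift $s_{\ov L}(v)\in\wt\Gamma$ of $\exp v$ such that
\begin{equation}\label{E:lift}
\wt\theta(z,\zeta+1)=s_{\ov L}(v)\cdot\wt\theta(z,\zeta).
\end{equation}
Any two nowhere vanishing sections on a contractible space are homotopic. Hence $s_{\ov L}(v)$ is independent of the choices, and it can be computed on any one disc $\{z\}\times\Delta$. The definition does not involve $F$.

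\begin{proposition}\label{P:section}
\noindent
\begin{enumerate}[(i)]
\item If $\wt\gamma\in\wt\Gamma$ lifts $\gamma\in\Gamma$, then $s_{\ov L}(\gamma v)=\wt\gamma\, s_{\ov L}(v)\,\wt\gamma^{-1}$.
\item For each chamber $\sigma\in\Sigma_F$, there is a homomorphism $s_\sigma:N_F\to\wt N_F$ which lifts $\exp$ and agrees with $s_{\ov L}$ on $\sigma\cap N_F$. In particular, $\wt N_F$ is a free abelian group; we write it additively.
\item For each wall $\tau=\sigma\cap\sigma'$, we have
$$
s_\sigma-s_{\sigma'}=\deg\big(\pi_F^*\ov L|_{Z_\tau}\big)\,n_\tau\ :\ N_F\to\ZZ .
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from $d_{\gamma v}(\gamma z,q)=d_v(z,q)$.

Fix a fiber $Y$ of $Y_F\to S_F$, and let $D'$ be the corresponding fiber of $D\to S_F$. For $\rho\in\Sigma_F$, let $Y_\rho$ be the intersection of $Y$ with the affine toric chart of $\rho$. If $\sigma$ is a chamber, a one-parameter subgroup in the interior of $\sigma$ contracts $Y_\sigma$ onto the fixed point. So $\pi_F^*\ov L$ has a nowhere vanishing continuous section $\theta_\sigma$ on $Y_\sigma$.

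Its pull-back is an $N_F$-equivariant map $D'\to\mathcal L^\times$, which has a lift $\wt\theta_\sigma$ to the universal cover because $D'$ is convex. The rule $\wt\theta_\sigma(\exp(v)z)=s_\sigma(v)\wt\theta_\sigma(z)$ defines a homomorphism $s_\sigma$. If $v\in\sigma$ and $z\in D'$, the disc $d_v(z,\cdot)$ factors through $Y_\sigma$, so we may use $\theta_\sigma$ in \eqref{E:lift}. This proves (ii).

The integer $s_\sigma(v)-s_{\sigma'}(v)$ is the winding number of $\theta_\sigma/\theta_{\sigma'}$ along the loop $v$ in $Y_\sigma\cap Y_{\sigma'}=Y_\tau$. Move this loop into $Z_\tau\cong \PP^1$ by a one-parameter subgroup in the relative interior of $\tau$. It becomes $n_\tau(v)$ times the counterclockwise circle around the fixed point of $\sigma'$. On this circle, the winding number of the transition function $\theta_\sigma/\theta_{\sigma'}$ is the degree of the line bundle. This proves (iii).
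\end{proof}

Now let $L\in\Pic(X)$ be arbitrary. If $\Sigma$ is simplicial, some power $L^k$ with $k>0$ extends to $\XS$. Raising to the $k$-th power gives an injection $\wt\Gamma(L)\to\wt\Gamma(L^k)$ which is multiplication by $k$ on $\ZZ$. Hence $\wt N_F$ is always free abelian. Setting $E_F=E_F(L):=\wt N_F\otimes\QQ$, we get an exact sequence of $\Gamma_F$-modules
\begin{equation}\label{E:ext}
0\to\QQ\to E_F\to\fu_F\to 0 .
\end{equation}
Replacing $L$ by a positive power only rescales $\QQ$ in \eqref{E:ext}, and we will do so freely.

By Proposition \ref{P:section}(i), an element of $\Gamma_F$ that acts trivially on $\fu_F$ acts trivially on $E_F$. So \eqref{E:ext} is a sequence of $\Lambda_F$-modules. If $F\leq F'$, then $E_{F'}$ is the preimage of $\fu_{F'}$ in $E_F$. The linear splittings of \eqref{E:ext} form an affine space $A_F$ over $\fu_F^*$, with an affine action of $\Lambda_F$.

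\begin{definition}\label{D:Lpol}
Let $L\in\Pic(X)$.
\begin{enumerate}
\item The \textbf{cusp class} $c_F(L)\in H^1(\Lambda_F,\fu_F^*)$ is the class of \eqref{E:ext}. It vanishes if and only if $\Lambda_F$ has a fixed point in $A_F$, or equivalently a real fixed point.
\item An \textbf{$L$-section} on $\Sigma$ is a $\Gamma$-equivariant family $s$ of maps $C_F^+\to E_{F,\RR}$, compatible with the inclusions $E_{F'}\subset E_F$, which agrees on each chamber $\sigma\in\Sigma_F$ with some $s_\sigma\in A_F$. Its bendings are defined by \eqref{E:bend}.
\item An \textbf{$L$-polarization} is an $L$-section all of whose bendings are positive.
\end{enumerate}
\end{definition}

By Proposition \ref{P:section}, $s_{\ov L}$ defines an $L$-section, and its bendings are the degrees of $\ov L$ on the curves $Z_\tau$. The difference of two $L$-sections is a $\Gamma$-invariant piecewise linear function on $\mathcal C$. As in Subsection \ref{Sub:ref}, if $\Sigma$ has an $L$-polarization, then so does every projective refinement of $\Sigma$.

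Let $B$ be a Cartier divisor supported on the boundary, and let $\ord B(v)$ be the multiplicity of $d_v^*B$ along $D\times\{0\}$. The definition gives
\begin{equation}\label{E:twist}
s_{\ov L(-B)}=s_{\ov L}+\ord B .
\end{equation}

\begin{lemma}\label{L:realize}
Let $\Sigma$ be simplicial. Every $\Gamma$-invariant function on $\mathcal C$ which is linear with rational slopes on the cones of $\Sigma$ equals $\ord B$ for some boundary $\QQ$-divisor $B$. After replacing $L$ by a power, every $L$-section on $\Sigma$ equals $s_{\ov L}$ for some extension $\ov L$ of $L$ to $\XS$.
\end{lemma}
\begin{proof}
Such a function is determined by its values on the finitely many orbits of rays. If $v$ generates a ray, then the image of $d_v$ meets the boundary prime divisor of $v$ and no other. Since these divisors are $\QQ$-Cartier, the first assertion follows. The second follows from the first and \eqref{E:twist}.
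\end{proof}

\subsection{Vanishing of the cusp classes}\label{Sub:vanish}

The group $\Gamma\cap W_F$ acts trivially on $\fu_F$, hence on $E_F$. So $\wt N_F$ is central in the preimage of $\Gamma\cap W_F$ in $\wt\Gamma$, and the quotient is a lattice in $\fv_F$. The commutator therefore defines a $\Gamma_F$-equivariant linear map
\begin{equation}\label{E:beta}
\beta_F:\textstyle\bigwedge^2\fv_F\longrightarrow E_F
\end{equation}
which lifts the Lie bracket $\omega_F:\bigwedge^2\fv_F\to\fu_F$. We use it first to glue invariant splittings, and then to construct them.

\begin{proposition}\label{P:glue}
Assume that $\dim\fu_F\geq 2$ and $c_F(L)=0$ for all minimal cusps $F$. Then there is an $L$-section $t$ which is linear on each $C_F^+$. Moreover, every admissible fan with an $L$-polarization has a polarization function.
\end{proposition}
\begin{proof}
For $F$ minimal, $\Lambda_F$ has a fixed point $t_F\in A_F$. It is unique by Lemma \ref{L:inv}(ii), so the family $(t_F)$ is $\Gamma$-equivariant. We must show that $t_{F_1}=t_{F_2}$ on $\fu_{F'}$ whenever $F_1,F_2\leq F'$ are minimal.

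Assume that $\dim\fu_{F'}\geq 2$. By (F2), both restrictions are fixed by a subgroup of finite index of $\Lambda_{F'}$. So they coincide, by Lemma \ref{L:inv}(ii).

Assume now that $\dim\fu_{F'}=1$, so that $\Lambda_{F'}$ is trivial. For $i=1,2$, set
$$
\fa_i:=(\fu_{F_i}\cap\fw_{F'})/\fu_{F'}\subset\fv_{F'},\qquad \eta_i:=\beta_{F'}-t_{F_i}\circ\omega_{F'} .
$$
Then $\fa_i\neq 0$ by (F2), and $\eta_i$ is a $\Gamma_{F'}$-invariant alternating form on $\fv_{F'}$ with values in $\QQ$.

\smallskip
\noindent\underline{Claim 1:} $\fa_i$ lies in the radical of $\eta_i$.
\smallskip

Let $g=\exp x\in\Gamma\cap W_{F'}\subset\Gamma_{F_i}$, and let $\wt a\in\wt N_{F_i}$ lift $a\in N_{F_i}\cap\fw_{F'}$. Since $\wt a-t_{F_i}(a)\in\QQ$ and $t_{F_i}$ is equivariant,
$$
\beta_{F'}(x,a)=g\wt a-\wt a=t_{F_i}(ga-a)=t_{F_i}([x,a]).
$$
Such $x$ and $a$ span $\fv_{F'}$ and $\fa_i$, so the Claim follows.

\smallskip
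\noindent\underline{Claim 2:} $\fa_2$ lies in the radical of $\eta_1$.
\smallskip

The radical is stable under $\Gamma_{F'}$. Every unipotent element of $P_{F'}(\QQ)$ has a power in $\Gamma_{F'}$, so it also preserves the radical. The group generated by these elements acts transitively on the minimal parabolic $\QQ$-subgroups of $G$ contained in $P_{F'}$ (see \cite[\S 6]{BT}). Hence it contains an element conjugating $P_{F_1}$ to $P_{F_2}$. This element maps $\fa_1$ to $\fa_2$, and we conclude by Claim 1.

\smallskip
Since $\fu_{F'}$ is the center of $\fw_{F'}$, there are $a\in\fa_2$ and $x\in\fv_{F'}$ with $\omega_{F'}(x,a)\neq 0$. By the two Claims, $t_{F_1}$ and $t_{F_2}$ both send $\omega_{F'}(x,a)$ to $\beta_{F'}(x,a)$. So they agree on $\fu_{F'}$, and $t$ is well defined.

If $s$ is an $L$-polarization on $\Sigma$, then $s-t$ is a $\Gamma$-invariant function with rational slopes and the same bendings as $s$. It is positive outside the origin by Lemma \ref{L:pos}, applied to the minimal cusps. A multiple of it is a polarization function.
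\end{proof}

\begin{theorem}\label{T:vanish}
Assume that $G$ is not of orthogonal type. Then $c_F(L)=0$ for every $L\in\Pic(X)$ and every cusp $F$.
\end{theorem}
\begin{proof}
If $\dim\fu_F=1$, then $\Lambda_F$ is trivial. So assume that $\dim\fu_F\geq 2$. There are four cases.

\smallskip
\noindent\underline{Case 1:} $W_F\neq U_F$.

The bracket $\omega_F$ is nonzero, hence surjective by (F1). By Lemma \ref{L:inv}(i), it has a $\Gamma_F$-equivariant right inverse. Composing this with $\beta_F$ gives an equivariant splitting of \eqref{E:ext}.

\smallskip
\noindent\underline{Case 2:} $G$ is not absolutely simple.

Then $G=\Res_{K/\QQ}G'$ for a totally real field $K\neq\QQ$, and $P_F=\Res_{K/\QQ}P'$. The space $\fu_F$ is a $K$-vector space on which $\Gamma_F$ acts $K$-linearly. A cocharacter of $G'$ defining $P'$ acts on $\fu_F$ by a nontrivial scalar character. Evaluating it at a suitable power of a unit of $K$ of infinite order, we get a central element $u\in\Lambda_F$ such that $u-1$ is invertible. So $u$ has a unique fixed point in $A_F$, and this point is fixed by $\Lambda_F$.

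\smallskip
\noindent\underline{Case 3:} $G$ is absolutely simple, $W_F=U_F$, and the irreducible cone $C_F$ has rank $b\geq 3$.

By the classification of irreducible self-adjoint homogeneous cones, $\Aut(C_F)^+=\RR_{>0}\times S$, where $S$ is a linear group locally isomorphic to $\SL_b$ over the reals, the complex numbers or the quaternions, or to $E_{6(-26)}$. In each case, $S$ is simple of real rank $b-1\geq 2$. By (F3), $\Lambda_F\cap S$ is an arithmetic lattice in $S$, and it has finite index in $\Lambda_F$.

We now apply Margulis's theorem \cite[Ch.~IX]{Mar}: a lattice in a connected simple Lie group with finite center and real rank $\geq 2$ has vanishing $H^1$ with coefficients in every finite-dimensional real representation. It gives $c_F(L)=0$.

\smallskip
\noindent\underline{Case 4:} $G$ is absolutely simple, $W_F=U_F$, and $C_F$ has rank $2$.

Then $C_F$ is a Lorentz cone of some dimension $n\geq 3$. By (F3), $G_\RR$ is the adjoint group of $\SO(2,n)$ and $P_F$ is the stabilizer of an isotropic line. So $Q:=G/P_F$ is a $\QQ$-form of a smooth $n$-dimensional quadric. Since $Q$ has a rational point, the ample generator of $\Pic(Q_{\ov\QQ})\cong\ZZ$ is defined over $\QQ$, and it embeds $Q$ as a quadric in $\PP^{n+1}_\QQ$. The defining form has signature $(2,n)$ up to sign, and $G$ is the identity component of $\Aut(Q)$. Thus $G$ is of orthogonal type, which we have excluded.
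\end{proof}

\section{On the projectivity of toroidal compactifications}\label{Sec:proj}

This section contains the proof of the two projectivity criteria.

\begin{theorem}\label{T:main}
Let $\Sigma$ be an admissible fan.
\begin{enumerate}
\item $\XS$ is projective if and only if $\Sigma$ has an $L$-polarization for some $L\in\Pic(X)$.
\item If $G$ is not of orthogonal type, then $\XS$ is projective if and only if $\Sigma$ has a polarization function.
\end{enumerate}
\end{theorem}

We first recall the shape of the boundary in orthogonal type (see \cite[\S\S 1--2]{Loo}). The minimal cusps are zero-dimensional and correspond to the isotropic lines of $V$, which exist because $\dim V\geq 5$. For such a cusp, $\fu_F$ carries a $\Lambda_F$-invariant rational form $(\,,\,)$ of signature $(1,n-1)$, and $C_F$ is a component of its positive cone. The other cusps correspond to the isotropic planes, and their cones are the rational isotropic rays of the cones $\ov{C_F}$.

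These rays belong to every admissible fan. Hence we may change $\Sigma_F$ at one $\Gamma$-orbit of zero-dimensional cusps and leave the others untouched. Also, $\XS\to\XBB$ does not depend on $\Sigma$ away from the zero-dimensional cusps.

\begin{proposition}\label{P:ample}
Let $G$ be of orthogonal type. A line bundle $\ov L$ on $\XS$ is relatively ample over $\XBB$ if and only if all the bendings of $s_{\ov L}$ are positive.
\end{proposition}
\begin{proof}
Necessity follows from Proposition \ref{P:section}(iii). For sufficiency we may assume that $\Gamma$ is neat, since ampleness and the signs of degrees can be tested after a finite surjective map. It is enough to prove that $\ov L$ is ample on each fiber of $\XS\to\XBB$.

The fiber over a zero-dimensional cusp $F$ is the union of the images of finitely many complete toric varieties $Z_\rho$, and $\pi_F$ is finite on each of them. The bundle $\pi_F^*\ov L$ has positive degree on all the invariant curves of $Z_\rho$, so it is ample on $Z_\rho$. Hence $\ov L$ is ample on this fiber, and therefore on all nearby fibers.

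Every other boundary stratum of $\XBB$ is a connected modular curve having a zero-dimensional cusp in its closure. Its reduced preimage is a smooth proper family of complex tori. We have just seen that $\ov L$ is ample on some of them. The signature of a nondegenerate first Chern class is constant in such a family, so $\ov L$ is ample on all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\ov L$ be an ample line bundle on $\XS$, with restriction $L$ to $X$. Since $\pi_F$ does not contract $Z_\tau$, Proposition \ref{P:section} shows that $s_{\ov L}$ is an $L$-polarization. Conversely, suppose from now on that $\Sigma$ has an $L$-polarization $s$.

Assume that $G$ is not of orthogonal type. If $\dim\fu_F=1$ for the minimal cusps, then the function with value $1$ at all primitive generators is a polarization function. Otherwise, Theorem \ref{T:vanish} and Proposition \ref{P:glue} provide one. Together with Tai's criterion, this proves (1) and (2) for such $G$.

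Assume that $G$ is of orthogonal type. Let $\Sigma'$ be the barycentric subdivision of $\Sigma$, and let $\mu:\ov X_{\Sigma'}\to\XS$ be the induced projective morphism. By Lemma \ref{L:realize}, we may assume that $s=s_{\ov L'}$ for a line bundle $\ov L'$ on $\ov X_{\Sigma'}$.

\smallskip
\noindent\underline{Claim:} $\ov L'$ has degree zero on every curve contracted by $\mu$.
\smallskip

Such a curve lies over a zero-dimensional cusp $F$. So it is the image of an irreducible curve $Z\subset Z_{\rho'}$, for some $\rho'\in\Sigma'_F$ meeting $C_F$. Since $\pi_F$ has discrete fibers, the toric morphism $Z_{\rho'}\to Y_F$ contracts $Z$.

Choose $t\in A_F$. The function $s-t$ is linear on the cones of $\Sigma_F$, so it defines a toric $\QQ$-line bundle on $Y_F$. By Proposition \ref{P:section}(iii), its pull-back to $Z_{\rho'}$ has the same degree as $\ov L'$ on every invariant curve. Invariant curves generate the numerical classes of curves on a complete toric variety, so the two bundles have the same degree on $Z$. This proves the Claim.

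\smallskip
For a projective birational morphism between normal proper algebraic spaces over $\CC$ with rational singularities, a line bundle of degree zero on all contracted curves has a positive power which is a pull-back \cite[Prop.~12.1.4]{KM}. So we may assume that $\ov L'=\mu^*\ov L$. Then $s_{\ov L}=s$, and $\ov L$ is relatively ample over the projective variety $\XBB$ by Proposition \ref{P:ample}. Hence $\XS$ is projective.
\end{proof}

\begin{remark}\label{R:blowup}
Suppose that $\XS$ is the normalized blow-up of $\XBB$ along an ideal supported on the boundary. Then $\mathcal O(-B)$ is relatively ample for some boundary divisor $B$. By \eqref{E:twist} and Proposition \ref{P:section}(iii), $\ord B$ is invariant and strictly concave. If $\dim\fu_F\geq 2$ for the minimal cusps, it is a polarization function by Lemma \ref{L:pos}. So the compactifications constructed in the next section are not blow-ups of this kind.
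\end{remark}

\section{On the failure of the converse in orthogonal type}\label{Sec:orth}

Throughout this section, $G$ is of orthogonal type and $n=\dim X\geq 3$. We prove the following theorem, and then we check its conditions in examples.

\begin{theorem}\label{T:orth}
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item every admissible fan $\Sigma$ with $\XS$ projective has a polarization function;
\item $c_F(L)=0$ for every $L\in\Pic(X)$ and every zero-dimensional cusp $F$;
\item for one (equivalently, every) simplicial $\Sigma$ with $\XS$ projective, the boundary divisors span $N^1(\XS/\XBB)_\QQ$.
\end{enumerate}
If they fail and $\Gamma$ is neat, there is a smooth admissible fan $\Sigma$ with $\XS$ projective and with no polarization function.
\end{theorem}

\subsection{Fans without polarization functions}\label{Sub:rigid}

Let $F$ be a zero-dimensional cusp. We say that $\Sigma$ is \emph{rigid at $F$} if every continuous $\Lambda_F$-invariant function on $C_F$ which is linear on the interior of each chamber is zero. Such a fan has no polarization function.

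\begin{proposition}\label{P:rigid}
If $c_F(L)\neq 0$, there is an admissible fan which has an $L$-polarization and is rigid at $F$.
\end{proposition}
\begin{proof}
Let $\Sigma^0$ be the barycentric subdivision of a fan with a polarization function. It is simplicial and has a polarization function. Adding a large multiple of this function to an $L$-section, we get an $L$-polarization $s$ on $\Sigma^0$. Each cone of $\Sigma^0_F$ has at most one isotropic ray. Call \emph{vertices} the primitive generators of the other rays, which lie in $C_F$. Since $n\geq 3$, every facet of a chamber contains a vertex and is a wall.

We cut out a small cone around each vertex $v$. Let $\bar s_v\in A_F$ be the average of the $s_\sigma$ over the finitely many chambers $\sigma\ni v$. Then $\bar s_v-s\geq 0$ on $C_F^+$, with equality exactly on the ray of $v$. For rational $\epsilon>0$, put
$$
s_v:=\bar s_v-\epsilon\,(v,\cdot)\in A_F,\qquad \kappa_v:=\{x\in C_F^+ : s(x)-s_v(x)\geq 0\}.
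$$
For $\sigma\ni v$, the linear form $s_\sigma-s_v$ has value $\epsilon(v,v)>0$ at $v$. Since there are finitely many orbits, we can choose $\epsilon$ so small that its value at every other primitive generator of $\sigma$ is less than $-\epsilon(v,v)$, for all $v$ and $\sigma$.

Then, at each nonzero point of $\kappa_v\cap\sigma$, the coefficient of $v$ exceeds the sum of the other coefficients. The set $\kappa_v$ is convex, because $s-s_v$ is concave. So it lies in the star of $v$, and it is a rational polyhedral cone with $v$ in its interior. Distinct cones $\kappa_v$ meet only at the origin.

Consider $s':=\min(s,\min_v s_v)$. It is $\Lambda_F$-equivariant and concave, and it equals $s$ on the isotropic rays. Its maximal domains of linearity are the cones $\kappa_v$ and the truncated chambers
$$
\sigma^\flat:=\{x\in\sigma : (s_\sigma-s_v)(x)\leq 0\text{ for all vertices }v\in\sigma\}.
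$$
Making this change at all the $\Gamma$-translates of $F$, we get an admissible fan $\Sigma$ on which $s'$ is an $L$-polarization. If $v\in\sigma$, then $\sigma^\flat\cap\kappa_v$ is a wall of $\Sigma$. If $\tau=\sigma\cap\sigma'$ is a wall of $\Sigma^0$, then $\sigma^\flat\cap\sigma'^\flat$ is a wall of $\Sigma$, since it contains a neighborhood in $\tau$ of the barycenter.

Let $g$ be a continuous function on $C_F$, given by linear forms $g_\sigma$ on $\sigma^\flat$ and $g_v$ on $\kappa_v$. Continuity along $\sigma^\flat\cap\kappa_v$ gives real numbers $\lambda_{v,\sigma}$ with
$$
g_\sigma-g_v=\lambda_{v,\sigma}(s_\sigma-s_v)\qquad (v\in\sigma).
$$
If $\sigma$ and $\sigma'$ share a wall $\tau\ni v$, then $g_\sigma=g_{\sigma'}$ on the span of $\tau$. Evaluating at $v$ gives $\lambda_{v,\sigma}=\lambda_{v,\sigma'}$. The chambers around $v$ are connected through such walls, so $\lambda_{v,\sigma}=\lambda_v$ depends only on $v$. Hence
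\begin{equation}\label{E:homothety}
g_\sigma-g_{\sigma'}=\lambda_v(s_\sigma-s_{\sigma'})\quad\text{whenever }v\in\sigma\cap\sigma'.
\end{equation}
Since $n\geq 3$, two vertices $v,v'$ of a chamber lie in a common wall $\sigma\cap\sigma'$. As $s_\sigma\neq s_{\sigma'}$, equation \eqref{E:homothety} gives $\lambda_v=\lambda_{v'}$. Every wall contains a vertex and $C_F$ is convex, so all the $\lambda_v$ equal one number $\lambda$. Therefore $g_\sigma-g_{\sigma'}=\lambda(s_\sigma-s_{\sigma'})$ for all chambers $\sigma,\sigma'$.

Now suppose that $g$ is invariant. If $\lambda\neq 0$, then $s_\sigma-\lambda^{-1}g_\sigma$ does not depend on $\sigma$. It is then a real fixed point of $\Lambda_F$ in $A_F$, which contradicts $c_F(L)\neq 0$. So $\lambda=0$, and $g$ is an invariant linear form. It vanishes by Lemma \ref{L:inv}(ii).
\end{proof}

A simplicial fan is never rigid, so smooth examples need a further argument.

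\begin{proposition}\label{P:smooth}
Assume that $\Gamma$ is neat and that $\Sigma$ is rigid at $F$. Then $\Sigma$ has a smooth projective refinement with no polarization function.
\end{proposition}
\begin{proof}
We will use the following approximation property.

\smallskip
\noindent $(*)$ If $x_1,\dots,x_j$ is part of a basis of $N_F$ and $0\leq j\leq n-2$, then every nonempty open cone contains a vector $x$ such that $x_1,\dots,x_j,x$ is part of a basis.
\smallskip

Indeed, choose a real linear section of the projection to $N_F/\sum_i\ZZ x_i$ whose image meets the open cone. The quotient lattice has rank $\geq 2$, so it has arbitrarily long primitive vectors close to any direction. These have lifts to $N_F$ at bounded distance from the section.

\smallskip
\noindent\underline{Step 1:} a sequence of smooth refinements.
\smallskip

Since $\Gamma$ is neat, $\Lambda_F$ acts freely on the chambers of $\Sigma_F$. We work in one chamber $\sigma$ of each orbit and transport the construction by $\Gamma$. Let $a_1,\dots,a_p$ generate the rays of $\sigma$. Choose a facet $\tau$ of $\sigma$ and linearly independent vectors $b_1,\dots,b_{n-1}$ in its relative interior, which lies in $C_F$. Set $v:=b_1+\dots+b_{n-1}$.

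For large $k$, we choose vectors $a_j^k\to a_j$, $b_i^k\to b_i$, $v^k\to v$, lying on rational rays in the interior of $\sigma$, such that:
\begin{enumerate}[(i)]
\item the cones $\beta^k:=\langle b_1^k,\dots,b_{n-1}^k\rangle$ and $\langle v^k,a_j^k\rangle$, for $1\leq j\leq p$, are smooth;
\item the cone $\kappa^k$ generated by the $a^k_j$ and the $b^k_i$ has $\beta^k$ as a facet, has each $a_j^k$ on an extremal ray, and has $v^k$ in its interior.
\end{enumerate}
To do so, first choose the $b_i^k$ using $(*)$. Next choose real vectors $a_j^k$ in the interior of $\sigma$, all strictly on one side of the span of $\beta^k$. This is possible because these spans converge to the span of $\tau$. For large $k$ the $a_j^k$ are extremal, since $a_j$ is not in the cone generated by the other $a_{j'}$ and the $b_i$. Then choose a real vector $v^k$ in the interior of $\kappa^k$. Condition (ii) is open in the $a_j^k$ and $v^k$, so by $(*)$ we can perturb first $v^k$ and then each $a_j^k$ to obtain (i).

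Fix a rational linear form $m$ which is positive on $\sigma\setminus\{0\}$. Let $h$ be the least homogeneous concave function on $\sigma$ with $h\geq 0$ on $\sigma$ and $h\geq m$ on $\kappa^k$. It vanishes on the boundary of $\sigma$, and $h\leq m$ with equality exactly on $\kappa^k$. Its translates therefore define a projective refinement of $\Sigma$ having $\kappa^k$ as a chamber.

Take the star subdivision at the orbit of $v^k$, and then apply Lemma \ref{L:res}. We obtain a smooth projective refinement $\Sigma^k$ of $\Sigma$ which contains the cones $\beta^k$ and $\langle v^k,a_j^k\rangle$, for each chosen $\sigma$.

\smallskip
\noindent\underline{Step 2:} passage to the limit.
\smallskip

Suppose that every $\Sigma^k$ has a polarization function. Fix $x_0\in C_F$, and rescale these functions to get $\varphi_k$ with $\varphi_k(x_0)=1$. If $x$ and $Rx_0-x$ lie in $C_F$, then $0\leq\varphi_k(x)\leq R$. So the concave functions $\varphi_k$ are locally uniformly bounded on $C_F$, and a subsequence converges locally uniformly on $C_F$. The limit $\varphi$ is concave, homogeneous and $\Lambda_F$-invariant, and $\varphi(x_0)=1$. It is linear on $\langle b_1,\dots,b_{n-1}\rangle$ and on each $\langle v,a_j\rangle\cap C_F$.

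Consider the directional derivative
$$
\delta(x):=\lim_{\epsilon\to0^+}\frac{\varphi(v+\epsilon x)-\varphi(v)}{\epsilon},\qquad x\in\fu_{F,\RR}.
$$
It is positively homogeneous and superadditive, and $\delta\geq\varphi$ on $C_F$. It is linear on the hyperplane spanned by $\tau$, because $v$ is in the relative interior of $\langle b_1,\dots,b_{n-1}\rangle$. Superadditivity then gives $\delta(x+y)=\delta(x)+\delta(y)$ for all $y$ in this hyperplane. Hence $\delta$ is linear on the closed half-space bounded by it that contains $\sigma$.

On each $\langle v,a_j\rangle\cap C_F$ we have $\varphi=\delta$. Every interior point $x$ of $\sigma$ is a sum of points $x_j\in\langle v,a_j\rangle\cap C_F$, so
$$
\delta(x)\geq\varphi(x)\geq\sum_j\varphi(x_j)=\sum_j\delta(x_j)=\delta(x).
$$
Thus $\varphi$ is linear on the interior of every chamber of $\Sigma_F$. By rigidity $\varphi=0$, which contradicts $\varphi(x_0)=1$.
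\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orth}]
Theorem \ref{T:main}(1) and Proposition \ref{P:glue} show that (b) implies (a). If (b) fails, the fan of Proposition \ref{P:rigid} has no polarization function, and its compactification is projective by Theorem \ref{T:main}(1). So (a) fails. If $\Gamma$ is neat, the refinement of this fan given by Proposition \ref{P:smooth} still has an $L$-polarization. This proves the last assertion.

Let $\Sigma$ be simplicial with $\XS$ projective, and assume (b). Let $\ov L$ be a line bundle on $\XS$, and let $t$ be as in Proposition \ref{P:glue}. By Lemma \ref{L:realize}, after taking a power we have $s_{\ov L}-t=\ord B$ for a boundary Cartier divisor $B$. By \eqref{E:twist}, the section of $\ov L(B)$ is $t$, which has no bending. If $\mathcal M$ is ample, then $\mathcal M\otimes\ov L(B)^{k}$ is relatively ample for all $k\in\ZZ$, by Proposition \ref{P:ample}. Hence $\ov L(B)$ is numerically trivial over $\XBB$, and (c) holds for $\Sigma$.

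Conversely, assume that (c) holds for one $\Sigma$, and let $L\in\Pic(X)$. Then a power of $L$ has an extension $\ov L$ which is numerically trivial over $\XBB$. The section $s_{\ov L}$ has no bending, so it is a fixed point of $\Lambda_F$ in $A_F$. Thus (b) holds.
\end{proof}

\subsection{Cusp classes of Heegner divisors}\label{Sub:Heegner}

We now assume that $\Gamma$ is the image of an arithmetic subgroup of $\mathrm O(V)$, which we denote by the same letter. We view $D$ as a component of $\{[w]\in\PP(V_\CC):(w,w)=0,\ (w,\bar w)>0\}$. For $\ell\in V$ with $(\ell,\ell)<0$, the \emph{Heegner divisor} $H_\ell\subset X$ is the image of $\ell^\perp\cap D$. It is an algebraic $\QQ$-Cartier divisor. If $F$ is the cusp of an isotropic vector $e\in V$, then $\fu_F$ is identified with $e^\perp/\QQ e$.

\begin{proposition}\label{P:Heegner}
Let $F$ be the cusp of $e$, and let $\ell\in e^\perp$ with $(\ell,\ell)<0$. Assume that:
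\begin{enumerate}[(i)]
\item for no $\gamma\in\Gamma$ do we have $4(\ell,\ell)<(\gamma\ell-\ell,\gamma\ell-\ell)<0$;
\item the image $\ell_0$ of $\ell$ in $\fu_F$ is fixed by an element $g\in\Lambda_F$ of infinite order.
\end{enumerate}
If $L$ is the line bundle of a positive Cartier multiple of $H_\ell$, then $c_F(L)\neq 0$.
\end{proposition}
\begin{proof}
Let $\mathcal H$ be the set of hyperplanes $(\ell_0')^\perp\subset\fu_{F,\RR}$, where $\ell_0'$ is the image of some $\ell'\in\Gamma\ell\cap e^\perp$. The vectors $\ell'_0$ lie in a lattice and have norm $(\ell,\ell)$. Condition (i) says that $|(\ell,\ell')|\geq|(\ell,\ell)|$, so $\ell_0$ and $\ell_0'$ never span a negative definite plane. Hence $\ell_0^\perp$ meets no other member of $\mathcal H$ inside $C_F$.

A chamber of an admissible fan is cut by only finitely many members of $\mathcal H$. Indeed, suppose that $(\ell_0')^\perp$ strictly separates two generators $x,y$ of the chamber. The reflection in $\ell_0'$ preserves $\ov{C_F}$, which gives
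$$
2\,|(\ell_0',x)(\ell_0',y)|\leq|(\ell,\ell)|\,(x,y).
$$
This bounds the products of $\ell_0'$ with all the generators. Cutting by $\mathcal H$ and subdividing barycentrically, we therefore get a simplicial admissible fan $\Sigma$ such that no member of $\mathcal H$ meets the interior of a chamber of $\Sigma_F$. Let $\ov H$ be the closure of $H_\ell$ in $\XS$. We may assume that $L$ is the restriction of the line bundle $\ov L$ of a Cartier multiple of $\ov H$.

\smallskip
\noindent\underline{Claim:} the bending of $s_{\ov L}$ along a wall of $\Sigma_F$ is positive if the wall lies in a member of $\mathcal H$, and zero otherwise.
\smallskip

Choose an isotropic $e'\in V$ with $(e,e')=1$, and identify $\fu_F$ with $\{e,e'\}^\perp$. Then $z\mapsto[e'+z-\frac12(z,z)e]$ identifies $\fu_{F,\RR}+iC_F$ with $D$. For $\ell'=\alpha e'+\ell_0'+\alpha' e\in\Gamma\ell$, the divisor $(\ell')^\perp\cap D$ has equation
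$$
\alpha'+(\ell_0',z)-\tfrac{\alpha}{2}(z,z)=0 .
$$
If $\alpha\neq 0$, write $z-\ell_0'/\alpha=x+iy$. The equation becomes $(x,y)=0$ and $(x,x)-(y,y)=(\ell,\ell)/\alpha^2$. Since $y\in C_F$, we get $(x,x)\leq0$, so $(y,y)\leq|(\ell,\ell)|/\alpha^2$. This bound is uniform, because $\alpha$ lies in a discrete subgroup of $\QQ$. On the other hand, $(y,y)\to\infty$ as one approaches a point of a curve $Z_\tau$. So these divisors avoid a neighborhood of $Z_\tau$ in $Y_F$.

If $\alpha=0$, the image of the divisor in $T_F$ is given by $\chi=c$, where $c\in\CC^*$ and $\chi$ is a primitive character proportional to $(\ell_0',\cdot)$. By our choice of $\Sigma$, the character $\chi$ extends to a morphism to $\PP^1$. If $\tau\subset(\ell_0')^\perp$, it is nonconstant on $Z_\tau$. Otherwise it is identically $0$ or $\infty$ on $Z_\tau$.

The hypersurface $\pi_F^{-1}(\ov H)$ has no component in the boundary. So each of its local branches along $Z_\tau$ lies in the closure of one of the divisors with $\alpha=0$. Therefore it does not contain $Z_\tau$, and it meets $Z_\tau$ exactly when $\tau$ lies in a member of $\mathcal H$. The Claim follows from Proposition \ref{P:section}(iii).

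\smallskip
Suppose now that $\Lambda_F$ fixes some $t\in A_F$. By the Claim, $f:=s_{\ov L}-t$ is an invariant concave function on $C_F^+$, linear on each connected component of $C_F\setminus\bigcup\mathcal H$. By Lemma \ref{L:pos}, $f\geq 0$.

Exactly two components are adjacent to $\ell_0^\perp$, and $g$ preserves each of them. Write $f=(m_+,\cdot)$ and $f=(m_-,\cdot)$ on them. The vectors $m_\pm$ are fixed by $g$. They lie in $\ov{C_F}$, because $(m_\pm,\cdot)\geq f\geq0$ on $C_F$. Since $g$ has infinite order, $m_++m_-\notin C_F$. So $m_+$ and $m_-$ lie on one isotropic line. But by the Claim, $m_+-m_-$ is a nonzero multiple of $\ell_0$, which is not isotropic. This contradiction shows that $c_F(L)\neq0$.
\end{proof}

\begin{corollary}\label{C:examples}
The conditions of Theorem \ref{T:orth} fail in the following cases:
\begin{enumerate}
\item $V$ is arbitrary and $\Gamma$ lies in a sufficiently deep principal congruence subgroup;
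\item $X=\mathcal F_{2d}$, for any $d\geq1$;
\item $X=\mathcal A_2(N)$, for any $N\geq 3$.
\end{enumerate}
In cases (1) and (3) the group $\Gamma$ is neat, so there are smooth counterexamples. The conditions hold for $\mathcal A_2(1)$ and $\mathcal A_2(2)$.
\end{corollary}
\begin{proof}
In each of the three cases we check the hypotheses of Proposition \ref{P:Heegner}.

(1) Choose isotropic $e,e'\in V$ with $(e,e')=1$, and a rational subspace of $\{e,e'\}^\perp$ of signature $(1,2)$. Its integral isometries form a lattice in $\mathrm O(1,2)$. This lattice contains a hyperbolic element, which fixes a rational vector $\ell$ of negative norm. Extend this element by the identity to $V$. Every arithmetic subgroup contains a power of it, which gives (ii).

Let $M\ni\ell$ be an integral lattice in $V$. If $\Gamma$ preserves $M$ and acts trivially on $M/NM$, then $(\gamma\ell-\ell,\gamma\ell-\ell)\in N^2\ZZ$. So (i) holds once $N^2\geq4|(\ell,\ell)|$, and $\Gamma$ is neat once $N\geq3$.

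(2) Let $M=\langle-2d\rangle\oplus M'$, where $M'$ is the even unimodular lattice of signature $(2,18)$. Then $\Gamma$ is the group of isometries of $M$ that preserve $D$ and act trivially on $M^\vee/M$. Let $\ell$ generate $\langle-2d\rangle$, and let $e\in M'$ be isotropic. An Eichler transvection of $M'$ fixing $e$ and acting nontrivially on $\fu_F$ gives (ii). Since $\ell/2d\in M^\vee$, we have $\gamma\ell-\ell\in 2dM$, so its norm lies in $8d^2\ZZ$. No multiple of $8d^2$ lies strictly between $-8d$ and $0$, which gives (i).

(3) Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The group $\Sp_4$ acts by conjugation on the space of traceless self-adjoint matrices
$$
V=\left\{S=\begin{pmatrix}B&bJ\\ cJ&B^{t}\end{pmatrix} : B\in M_2(\QQ),\ \operatorname{tr}B=0,\ b,c\in\QQ\right\}.
$$
It preserves the form defined by $S^2=-(S,S)\,\mathrm{id}$, that is $(S,S)=\det B+bc$, which has signature $(2,3)$. Put $A=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Let $e$ and $\ell$ be given by $(B,b,c)=(0,1,0)$ and $(2A-1,0,0)$, respectively. Then $e$ is isotropic, $(e,\ell)=0$ and $(\ell,\ell)=-5$.

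A power of $\operatorname{diag}(A,(A^{t})^{-1})$ lies in $\Gamma$ and fixes $e$ and $\ell$, which gives (ii). If $\gamma\equiv 1 \bmod N$, then $\gamma\ell\gamma^{-1}-\ell=2NS$ with $S\in V$ integral, because $(\ell+1)/2$ is integral. Its norm lies in $4N^2\ZZ$. For $N\geq3$, no multiple of $4N^2$ lies strictly between $-20$ and $0$, which gives (i).

Finally, let $X=\mathcal A_2(N)$ with $N\leq2$, and let $F$ be a zero-dimensional cusp. Up to conjugation by $\Sp_4(\ZZ)$, we have $\fu_F=\Sym^2\QQ^2$, and $\Lambda_F$ contains with finite index the image of the principal congruence subgroup $\Gamma(2)\subset\SL_2(\ZZ)$.

Let $g\neq1$ be a unipotent element of this image, and put $T:=g-1$. Then $\fu_F\cong\QQ[T]/(T^3)$, and $T^2\fu_F=\fu_{F'}$ for a one-dimensional cusp $F'$. Since $g$ acts trivially on $E_{F'}$, we get $T^3E_F=0$. So \eqref{E:ext} splits over $\langle g\rangle$.

The restriction of $c_F(L)$ to $\Gamma(2)$ is therefore a parabolic cohomology class. By the Eichler--Shimura isomorphism \cite[Ch.~8]{Shimura}, the parabolic cohomology of $\Gamma(2)$ with coefficients in $\Sym^2\RR^2$ is isomorphic to the space of cusp forms of weight $4$ for $\Gamma(2)$, which is zero. Hence $c_F(L)=0$ for all $L$.
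\end{proof}

The adjoint group of $\Sp_{2g}$ is of orthogonal type only for $g=2$. So Corollary \ref{C:examples} and Theorem \ref{T:main}(2) together prove Theorem \ref{T:C}.

\end{document}
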